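# A short proof of the folding asymptotics for non-directed polymers with range penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torri and Wei computed the free energy of a random walk that collects heavy-tailed weights on its range and pays for the size of that range, in the three regions where the penalty dominates. We give a short, self-contained proof. One estimate removes the disorder in all three regions, and the remaining asymptotics follow without any large deviation principle. The proof gives almost sure convergence under a moment condition and covers the subregion that Torri and Wei left open.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^d$, $d\ge2$, with law $\mathbf P$ when started at $0$ and $\mathbf P_x$ when started at $x$. Its range is $\mathcal R_n=\{S_0,\dots,S_n\}$. Let $(\omega_x)_{x\in\mathbb Z^d}$ be i.i.d. with law $\mathbb P$, independent of $S$. Fix $\gamma,\zeta\in\mathbb R$ and put

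$$
\beta=\hat\beta N^{-\gamma},\qquad h=\hat hN^{-\zeta},\qquad
Z_N(\hat\beta,\hat h)=\mathbf E\exp\Big(\beta\sum_{x\in\mathcal R_N}\omega_x-h|\mathcal R_N|\Big).
$$

Write $\mu_N$ for the corresponding Gibbs measure on paths. For $0<a<d$ define

$$
\gamma_*(a,\zeta)=\frac da-1+
\begin{cases}
\zeta,&\zeta\le0,\\
\zeta\,\big(1-\frac d{2a}\big)_+,&\zeta>0.
\end{cases}
$$

Let $\gamma_d=\lim_n\mathbf E|\mathcal R_n|/n$, which exists and is positive for $d\ge3$ [DE]. Let $\lambda_1$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in the Euclidean ball of unit volume. Define a volume scale $V_N$ and a function $F$ as follows.

| Region | Range of $\zeta$ | $V_N$ | $F(\hat h)$ |
|---|---|---|---|
| R4 | $2/d<\zeta<1$ | $N$ | $\gamma_d\hat h$ |
| R5 | $-1<\zeta<2/d$ | $N^{d(1+\zeta)/(d+2)}$ | $\frac{d+2}2\big(\frac{2\lambda_1}d\big)^{d/(d+2)}\hat h^{2/(d+2)}$ |
| R6 | $\zeta<-1$ | $1$ | $2\hat h$ |

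Set $A_N=N^{-\zeta}V_N$. In the three regions this equals $N^{1-\zeta}$, $N^{(d-2\zeta)/(d+2)}$ and $N^{-\zeta}$, always a positive power of $N$.

**Theorem.** *Let $0<a<d$. Assume $\mathbb E|\omega_0|^a<\infty$, and $\mathbb E\omega_0=0$ if $a>1$. Let $\zeta$ be as in the table, $\gamma>\gamma_*(a,\zeta)$, and $\hat\beta,\hat h>0$. Then, $\mathbb P$-almost surely,*

$$
\frac{\log Z_N(\hat\beta,\hat h)}{A_N}\longrightarrow-F(\hat h),\tag{1}
$$

$$
\mu_N\Big(\Big|\frac{|\mathcal R_N|}{V_N}-F'(\hat h)\Big|\ge\delta\Big)\longrightarrow0\quad\text{for every }\delta>0.\tag{2}
$$

In R6, (2) says that $\mu_N(|\mathcal R_N|=2)\to1$. Hence (1) also holds there for the partition function restricted to $\{|\mathcal R_N|=2\}$.

### Previous results

Torri and Wei [TW] assume that both tails of $\omega_0$ are asymptotic to positive multiples of $t^{-\alpha}$, with $0<\alpha<d$, and that $\mathbb E\omega_0=0$ if $\alpha>1$. Their main results, Theorems 2.1–2.3, concern $\gamma>\gamma_*(\alpha,\zeta)$. They give, in probability, (1) and (2) in R4 and R6, and (1) in part of R5. The case

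$$
\alpha>\tfrac d2,\qquad 0<\zeta<\tfrac2d,\qquad
\gamma_*(\alpha,\zeta)<\gamma\le\zeta+\tfrac d\alpha-1,\qquad\gamma<\tfrac d{2\alpha}
$$

is left open [TW, Remark 2.1 and Section 6].

Our theorem contains these three theorems and settles the open case: take $a<\alpha$ close enough to $\alpha$ that $\gamma>\gamma_*(a,\zeta)$. The "extended results" of [TW] on regions R1–R3, adapted from Berger, Torri and Wei [BTW], are not our subject.

The only previous proof I know is that of [TW]. It uses:

- the super-diffusive scaling limit theorem of [BTW] and the displacement estimates behind it;
- a polynomial chaos expansion;
- entropy-controlled last-passage percolation and order statistics;
- the large deviation principle of van den Berg, Bolthausen and den Hollander [BBH], whose lattice version is in [P];
- the Donsker–Varadhan theorem [DV], whose argument is invoked for $N$-dependent $h$. For the Wiener sausage such an extension is in [B].

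### What is new

We use none of these tools. The theorem follows by convexity from two propositions.

**Proposition A (disorder).** *Assume the hypothesis of the theorem on $\omega$. Let $\zeta<1$, $\gamma>\gamma_*(a,\zeta)$, $\hat\beta\in\mathbb R$ and $\hat h>0$. Then, almost surely, $Z_N(\hat\beta,\hat h)\le N^2$ for all large $N$.*

**Proposition B (no disorder).** *For $\zeta$ as in the table and $\hat h>0$, we have $A_N^{-1}\log Z_N(0,\hat h)\to-F(\hat h)$.*

Proposition A is the main new point. The range penalty makes travel expensive: when $h$ is small, it costs at least about $\sqrt h$ per unit distance. Large weights are too far apart to pay for the trip, and small weights are absorbed by the penalty.

Proposition B is what [TW] obtain from [BBH] and [DV]. We prove it directly, so that no difficulty is left in a citation.

### Conventions and standard facts

For sites, $|x|$ is the supremum norm, and $B(z,r)=\{x\in\mathbb Z^d:|x-z|<r\}$. Constants $c,C>0$ may depend on the fixed parameters and on the law of $\omega_0$, and $N$ is always large. Besides the Doob and Azuma–Hoeffding maximal inequalities, we use two textbook facts.

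**Local limit bounds** [LL, Chapter 2]. Let $p_k(x)=\mathbf P(S_k=x)$. Then $p_k(x)\le Ck^{-d/2}$ for $k\ge1$. For large $k$, also $p_k(x)\ge ck^{-d/2}$ if $|x|\le2\sqrt k$ and $k+\sum_ix_i$ is even. In particular,

$$
G_n:=\sum_{k=0}^np_k(0)\le C\log n\qquad(n\ge2).
$$

**Faber–Krahn inequality.** For every nonzero compactly supported Lipschitz function $w$ on $\mathbb R^d$,

$$
\tfrac1{2d}\|\nabla w\|_2^2\ge\lambda_1\operatorname{vol}\{w\ne0\}^{-2/d}\,\|w\|_2^2 .
$$

## 2. The theorem follows from the propositions

The function $\Phi(t)=\log Z_N(t\hat\beta,\hat h)$ is convex. Fix an integer $k\ge1$. By Proposition A, almost surely $\Phi(\pm k)\le2\log N$ for large $N$. Comparing slopes gives

$$
|\Phi(1)-\Phi(0)|\le\frac{\max\{\Phi(k),\Phi(-k)\}-\Phi(0)}k\le\frac{2\log N-\Phi(0)}k .
$$

Divide by $A_N$, apply Proposition B, and let $N\to\infty$ and then $k\to\infty$. This proves (1).

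This step is a variant of the Hölder comparison in [TW]. There the error factor has no range penalty, and it can be too large. Here it keeps the penalty.

For (2) we vary $\hat h$, as in [F]. For $0<t<\hat h$, Markov's inequality and (1) give

$$
\begin{aligned}
\mu_N\Big(\pm\Big(\frac{|\mathcal R_N|}{V_N}-F'(\hat h)\Big)\ge\delta\Big)
&\le e^{-tA_N(\delta\pm F'(\hat h))}\,\frac{Z_N(\hat\beta,\hat h\mp t)}{Z_N(\hat\beta,\hat h)}\\
&=\exp\Big(-A_N\big[t\delta+F(\hat h\mp t)-F(\hat h)\pm tF'(\hat h)\big]+o(A_N)\Big).
\end{aligned}
$$

The bracket is $t\delta+o(t)$, which is positive for small $t$. Using only rational $t$, we obtain (2) on a single event of probability one. ∎

## 3. Proof of Proposition A

### 3.1 The cost of travel

Let $\sigma_r=\min\{n:|S_n|=r\}$. For integers $r\ge1$ define

$$
q(r)=\mathbf E\big[e^{-h|\mathcal R_{\sigma_r-1}|};\ \sigma_r\le N\big],
\qquad
\phi(r)=\max\{rh,\ r\sqrt h,\ r^2/N\}.
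$$

Put $\ell=\lceil2/\sqrt h\,\rceil$ and $r_0=2\ell$. Since $Nh\to\infty$, we have $r_0^2=o(N)$ and

$$
1\le\phi(r_0)\le6\max\{1,h\}.\tag{3}
$$

**Lemma 1.** *Let $0=\tau_0<\tau_1<\cdots$ be finite stopping times with $|S_{\tau_i}-S_{\tau_k}|\ge2r$ for $i\ne k$. Then, for $j\ge1$,*

$$
\mathbf E\big[e^{-h|\mathcal R_{\tau_j-1}|};\ \tau_j\le N\big]\le q(r)^j .
$$

*Proof.* From time $\tau_i$, follow the walk until it leaves $B(S_{\tau_i},r)$. This happens by time $\tau_{i+1}$. Let $T_i$ be the duration of this piece and $Y_i$ the number of sites it visits in the ball. By the strong Markov property, the pairs $(T_i,Y_i)$ are independent copies of $(\sigma_r,|\mathcal R_{\sigma_r-1}|)$. The balls are disjoint, so $|\mathcal R_{\tau_j-1}|\ge\sum_{i<j}Y_i$. Also, $\tau_j\le N$ forces $T_i\le N$ for all $i<j$. ∎

**Lemma 2.** *For $r\ge r_0$, we have $q(r)\le\exp(-c\,\phi(r)/\log N)$.*

*Proof.* If $\phi(r)=rh$, use $|\mathcal R_{\sigma_r-1}|\ge r$.

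If $\phi(r)=r^2/N$, use Azuma–Hoeffding: $q(r)\le\mathbf P(\sigma_r\le N)\le2d\,e^{-r^2/(2N)}$. The prefactor is harmless, because here $r\ge N\sqrt h$ and so $r^2/N\ge Nh\to\infty$.

In the remaining case $\phi(r)=r\sqrt h$ and $h<1$. Let $n=\lfloor1/h\rfloor\le N$ and $\theta=\min\{\sigma_\ell,n\}$. Doob's inequality gives $\mathbf P(\sigma_\ell\le n)\le n/\ell^2\le1/4$, so $\mathbf E\theta\ge c/h$. The Markov property at the first visit to each site gives $\mathbf E\theta\le G_N\,\mathbf E|\mathcal R_{\theta-1}|$.

Thus $h|\mathcal R_{\theta-1}|$ lies in $[0,1]$ and has mean at least $c/\log N$. Since $e^{-y}\le1-y/2$ on $[0,1]$,

$$
q(\ell)\le\mathbf Ee^{-h|\mathcal R_{\theta-1}|}\le e^{-c/\log N}.
$$

Apply Lemma 1 with radius $\ell$, times $\tau_i=\sigma_{2i\ell}$, and $j=\lfloor r/r_0\rfloor\ge r\sqrt h/12$. As $\tau_j\le\sigma_r$, it gives $q(r)\le q(\ell)^j$. ∎

### 3.2 Heavy sites are sparse

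Replacing $\omega$ by $-\omega$ if necessary, assume $\hat\beta\ge0$. Put

$$
s=d/a>1,\qquad\kappa=\tfrac13(\gamma-\gamma_*)>0,\qquad b(r)=N^\kappa r^s .
$$

The condition on $\gamma$ enters only through the inequality

$$
\beta\,b(r)\le CN^{-2\kappa}\phi(r)\qquad(1\le r\le N).\tag{4}
$$

To prove it, note that for these $r$,

$$
\phi(r)\ge
\begin{cases}
rh\ge r^sN^{1-s}h,&\zeta\le0,\\
r^2/N\ge r^sN^{1-s},&\zeta>0,\ s\ge2,\\
(r\sqrt h)^{2-s}(r^2/N)^{s-1}=r^sN^{1-s}h^{1-s/2},&\zeta>0,\ s<2.
\end{cases}
$$

Each right side is a constant times $r^sN^{-\gamma_*}$, which gives (4).

Call a site $x$ *$r$-heavy* if $|\omega_x|>b(r)$.

**Lemma 3.** *There is a constant $K$ such that almost surely, for all large $N$ and all integers $1\le r\le N$:*

1. *$B(0,2r)$ contains no $r$-heavy site;*
2. *each $B(z,2r)$ with $|z|\le N$ contains fewer than $K$ such sites.*

*Proof.* We have

$$
\sum_x\mathbb P(|\omega_x|>|x|^s)=\mathbb E\,\#\{x:|x|^d<|\omega_0|^a\}<\infty .
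$$

By Borel–Cantelli, $\sup_x|\omega_x|/(1+|x|)^s<\infty$ almost surely. This proves the first claim.

By Markov's inequality, a site is $r$-heavy with probability at most $CN^{-a\kappa}r^{-d}$. So a given ball $B(z,2r)$ contains $K$ such sites with probability at most $(CN^{-a\kappa})^K$. There are $O(N^{d+1})$ pairs $(z,r)$. Choose an integer $K$ with $Ka\kappa>d+2$ and apply Borel–Cantelli. ∎

Write $\sum_{x\in\mathcal R_N}\omega_x=H'+H''$, where $H''$ is the sum over the $r_0$-heavy sites. We will show that, almost surely for large $N$,

$$
\mathbf Ee^{2\beta H'-h|\mathcal R_N|}\le N^2,
\qquad
\mathbf Ee^{2\beta H''-h|\mathcal R_N|}\le C\log N.\tag{5}
$$

Proposition A then follows from the Cauchy–Schwarz inequality.

### 3.3 Small weights

Let $b_0=b(r_0)$ and $t=2\beta b_0$. By (3) and (4), $t=o(\max\{1,h\})$.

If $\zeta\le0$, then $t\le h$. So $2\beta H'\le h|\mathcal R_N|$ for every path, and the first bound in (5) holds.

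If $\zeta>0$, then $t\to0$. Put $p=\min\{a,2\}$ and $X=(\omega_0/b_0)\mathbf 1_{\{|\omega_0|\le b_0\}}$. Since $sp\ge2$, we have $b_0^{-p}\le r_0^{-2}\le h$. Hence

$$
\max\{|\mathbb EX|,\ \mathbb EX^2\}\le\mathbb E|\omega_0/b_0|^p\le Ch .
$$

To bound $|\mathbb EX|$ we used $|X|\le|X|^p$ if $p\le1$, and $\mathbb EX=-\mathbb E[\omega_0/b_0;\,|\omega_0|>b_0]$ if $p>1$.

It follows that $\mathbb Ee^{tX}\le1+t\,\mathbb EX+t^2\,\mathbb EX^2\le e^h$. By independence and Fubini, $\mathbb E\,\mathbf Ee^{2\beta H'-h|\mathcal R_N|}\le1$. Markov's inequality and Borel–Cantelli give the first bound in (5).

### 3.4 Large weights

Fix an environment and a large $N$ for which the conclusions of Lemma 3 hold. Consider the scales $r=r_0,2r_0,4r_0,\dots$ not exceeding $N$. Their number $m$ is at most $\log_2N$.

For each scale $r$, let $\tau_0=0$, and let $\tau_{i+1}$ be the first time the walk is outside $\bigcup_{k\le i}B(S_{\tau_k},2r)$. Put $J_r=\max\{j:\tau_j\le N\}$. By Lemma 1,

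$$
\mathbf E\big[e^{-h|\mathcal R_N|};\ J_r=j\big]\le q(r)^j\qquad(j\ge0).\tag{6}
$$

The range $\mathcal R_N$ is covered by $B(0,2r)$ and the $J_r$ balls $B(S_{\tau_k},2r)$, $1\le k\le J_r$. By Lemma 3, it contains at most $KJ_r$ sites that are $r$-heavy.

At the largest scale, $\mathcal R_N\subset B(0,2r)$ contains no $r$-heavy site. So every site contributing to $H''$ satisfies $b(r)<|\omega_x|\le2^sb(r)$ at some scale $r$. By (4),

$$
2\beta H''\le2^{s+1}K\sum_r\beta\,b(r)J_r\le\frac1m\sum_rN^{-\kappa}\phi(r)J_r .
$$

Convexity of the exponential, (6), Lemma 2 and $\phi(r)\ge1$ now give

$$
\mathbf Ee^{2\beta H''-h|\mathcal R_N|}
\le\frac1m\sum_r\sum_{j\ge0}\big(e^{N^{-\kappa}\phi(r)}q(r)\big)^j
\le\sum_{j\ge0}e^{-cj/\log N}\le C\log N .
$$

This completes the proof of (5) and of Proposition A. ∎

Sorting weights into dyadic levels is a familiar device from the theory of greedy lattice animals [CGGK].

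## 4. Proof of Proposition B

Write $Z_N^0=\mathbf Ee^{-h|\mathcal R_N|}$.

### 4.1 Region R6

Every path visits at least two sites, and some path visits exactly two. So $(2d)^{-N}e^{-2h}\le Z_N^0\le e^{-2h}$. Since $N=o(h)$, the claim follows.

### 4.2 Region R4

Here $d\ge3$. Jensen's inequality gives $\log Z_N^0\ge-(\gamma_d+o(1))hN$.

For the upper bound we slice the trajectory, as in [AS]. Since $\zeta>2/d$, we can choose integers $T=T_N$ with $N^{2/d}=o(T)$ and $hT\to0$. Uniformly over sets $D$ with $|D|\le N+1$,

$$
\mathbf E|\mathcal R_T\cap D|\le1+\sum_{k\ge1}\min\{1,\,CNk^{-d/2}\}\le CN^{2/d}=o(T).
$$

Thus $\mathbf E|\mathcal R_T\setminus D|\ge(\gamma_d-o(1))T$, and

$$
\mathbf Ee^{-h|\mathcal R_T\setminus D|}\le1-(\gamma_d-o(1))hT+h^2(T+1)^2\le e^{-(\gamma_d-o(1))hT}.
$$

Apply this conditionally to each of $\lfloor N/T\rfloor$ successive blocks of $T$ steps, with $D$ the past range seen from the current position. Since $T=o(N)$, we get $\log Z_N^0\le-(\gamma_d-o(1))hN$.

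### 4.3 Region R5

Let $\rho=N^{(1+\zeta)/(d+2)}$, so that $N/\rho^2=A_N$ and $h\rho^d=\hat hA_N$. Calculus gives

$$
F(\hat h)=\min_{v>0}\big(\hat hv+\lambda_1v^{-2/d}\big).\tag{7}
$$

For a finite nonempty $D\subset\mathbb Z^d$, let $Q_D$ be the transition matrix of the walk restricted to $D$. It is symmetric with nonnegative entries. Hence its norm is its largest eigenvalue, written $1-\lambda(D)$, and this has an eigenfunction $f\ge0$ with $\sum f^2=1$. Extend $f$ by zero outside $D$. Then

$$
\lambda(D)=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2,\tag{8}
$$

and $f$ minimizes this expression among unit vectors supported in $D$. Set $\lambda(\emptyset)=1$.

**Lower bound.** Let $O$ be an open Euclidean ball whose volume $v$ attains (7), and let $D=\rho O\cap\mathbb Z^d$. Then $|D|\sim v\rho^d$. Test (8) with normalized functions $g(\cdot/\rho)$, where $g\in C_c^\infty(O)$. Convergence of Riemann sums gives $\limsup\rho^2\lambda(D)\le\lambda_1v^{-2/d}$.

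At a point $x$ where $f$ is largest,

$$
\mathbf P_x(\mathcal R_N\subset D)\ge(Q_D^Nf)(x)/f(x)=(1-\lambda(D))^N .
$$

The law of $|\mathcal R_N|$ does not depend on the starting point, so

$$
Z_N^0\ge e^{-h|D|}(1-\lambda(D))^N\ge e^{-(F(\hat h)+o(1))A_N}.
$$

**Upper bound.** We use the classical representation by random traps. Coarse-graining the traps goes back to Sznitman [S]. Empty boxes and level sets of the eigenfunction are used in [DFSX].

Tile $\mathbb Z^d$ by cubes of $L^d$ sites, where

$$
L=\big\lceil(1+1/h)^{1/d}\log N\big\rceil .
$$

Then

$$
hL^d\ge(\log N)^2,\qquad L^d\log L=o(\rho^2).\tag{9}
$$

The second relation holds because $\max\{\zeta,0\}<2(1+\zeta)/(d+2)$ for $-1<\zeta<2/d$.

Let $\Lambda$ be the union of the cubes meeting $[-N,N]^d$, so $|\Lambda|\le CN^d$. Make each site of $\Lambda$ a trap independently with probability $1-e^{-h}$, and write $\mathsf E$ for the expectation over traps. Let $D\subset\Lambda$ be the set of sites that are not traps, and put $\lambda=\lambda(D)$. Then

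$$
Z_N^0=\mathsf E\,\mathbf P(\mathcal R_N\subset D)\le|\Lambda|^{1/2}\,\mathsf Ee^{-N\lambda}.\tag{10}
$$

Let $U\subset\Lambda$ be the union of the cubes containing no trap. We claim that, uniformly over trap configurations,

$$
N\lambda+h|U|\ge(F(\hat h)-o(1))A_N.\tag{11}
$$

This claim finishes the proof. Indeed, for fixed $\varepsilon\in(0,1)$, independence of the cubes and (9) give

$$
\mathsf Ee^{(1-\varepsilon)h|U|}\le\big(1+e^{-\varepsilon hL^d}\big)^{|\Lambda|}\longrightarrow1 .
$$

By (11), therefore,

$$
\mathsf Ee^{-N\lambda}\le\mathsf Ee^{-(1-\varepsilon)N\lambda}\le e^{-(1-\varepsilon)(F(\hat h)-o(1))A_N}.
$$

Insert this in (10) and let $\varepsilon\to0$.

To prove (11), we may assume $N\lambda+h|U|\le F(\hat h)A_N$. Thus $\lambda\le C\rho^{-2}$ and $|U|\le C\rho^d$. All error terms below are uniform under these bounds.

*Step 1: the eigenfunction is concentrated on $U$.* Let $T=L^2$. By symmetry of $Q_D$ and $2f(x)f(y)\le f(x)^2+f(y)^2$,

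$$
1-T\lambda\le(1-\lambda)^T=\sum_{x,y\in D}f(x)Q_D^T(x,y)f(y)\le\sum_xf(x)^2\,\mathbf P_x(\mathcal R_T\subset D).
$$

If $x\in D\setminus U$, there is a trap $y$ with $|y-x|\le L$. The Markov property at the first visit to $y$ and the local limit bounds give

$$
\mathbf P_x(\mathcal R_T\not\subset D)\ge\frac1{G_T}\sum_{T/2\le k\le T}p_k(y-x)\ge\frac{cL^{2-d}}{\log L}.
$$

Combining the two displays with (9),

$$
\sum_{x\notin U}f(x)^2\le C\lambda L^d\log L=o(1).
$$

*Step 2: apply Faber–Krahn.* Extend $f$ to $\mathbb R^d$ in two ways. Let $\bar f=f(x)$ on $x+[0,1)^d$, and let $u$ be the continuous interpolation of $f$ that is multilinear on each unit cube.

On a unit cube, $|u-\bar f|$ is at most the sum of the absolute increments of $f$ along its edges. Also, $\partial_iu$ is a convex combination of the increments along the $2^{d-1}$ edges in direction $i$, and each coefficient has integral $2^{1-d}$. Each edge lies in $2^{d-1}$ unit cubes. So (8) and Jensen's inequality give

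$$
\|u-\bar f\|_2^2\le C\lambda=o(1),\qquad\tfrac1{2d}\|\nabla u\|_2^2\le\lambda .
$$

In particular $\|u\|_2=1+o(1)$. By Step 1, the integral of $u^2$ outside $U+[0,1)^d$ is at most $\eta^2$, for some deterministic positive $\eta=\eta_N\to0$.

Put $t=(\eta\rho^{-d})^{1/2}$, $w=(u-t)_+$ and $v=|U|\rho^{-d}+\eta$. Then

$$
\operatorname{vol}\{w>0\}\le|U|+\eta^2/t^2=v\rho^d,
\qquad
\|u-w\|_2^2\le t^2|U|+\eta^2=o(1).
$$

Hence $\|w\|_2=1+o(1)$. Since $\|\nabla w\|_2\le\|\nabla u\|_2$, the Faber–Krahn inequality gives $\rho^2\lambda\ge(1-o(1))\lambda_1v^{-2/d}$. Finally, by (7),

$$
\frac{N\lambda+h|U|}{A_N}=\rho^2\lambda+\hat h(v-\eta)\ge F(\hat h)-o(1).
$$

This proves (11), and with it Proposition B. ∎
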